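\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}}{\par\medskip}

\title{The Scale of Locally Compact $(P)$-closed Groups and Its Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chijoff--Ferov--Tornier computed the scale of $(P)$-closed groups acting on trees with compact vertex stabilisers. We remove the compactness hypothesis and weaken Property $(P)$. For a class containing all locally compact $(P)$-closed groups and all $(P_k)$-closed groups on locally finite trees, we determine the scale of every element and characterise uniscalarity. The starting point is a formula for translations that holds for every continuous action of a totally disconnected, locally compact group on a tree. We also determine exactly which sets of integers are the set of scale values of a $(P)$-closed group with compact vertex stabilisers, and of a cocompact such group.
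\end{abstract}

\maketitle

\section{Introduction}

Actions on trees supply many of the totally disconnected, locally compact (t.d.l.c.) groups whose scale function $s$ is known explicitly. Examples are the automorphism group of a regular tree \cite{Wil94}, the Burger--Mozes groups \cite{BM00,GGT18} and the completions of Baumslag--Solitar groups \cite{EW}. For proper actions in general, Reid \cite{Rei24} expresses the scale of a translation through the branching of axes.

The $(P)$-closed groups were classified by Reid--Smith \cite{RS26} by means of local action diagrams $\Delta=(\Gamma,(X_a),(G(v)))$. Chijoff--Ferov--Tornier \cite{CFT26} study their scale \emph{when vertex stabilisers are compact}. They show that the non-trivial scale values are products of suborbit lengths along \emph{translatable circuits} of $\Delta$ \cite[Theorem~4.6]{CFT26}, and that a uniscalar group is horocyclic or has a compact open normal subgroup \cite[Theorem~6.3]{CFT26}. Their hypothesis excludes, for instance, Smith's simple groups with infinite local actions \cite{Smi17}. Without it, an element that fixes a vertex can have non-trivial scale \cite[Remark~3.1]{CFT26}.

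Here we extend both theorems to all locally compact groups in the following class. For an arc $a$, let $R_a$ be the subgroup of elements supported on the half-tree that $a$ points into.

\begin{restate}{Definition \ref{def:almost}}
A closed group $G\le\Aut(T)$ is \textbf{almost $(P)$-closed} if $R_aR_{\ol a}$ has finite index in $G_a$ for every arc $a$ of $T$.
\end{restate}

This covers $(P)$-closed groups on arbitrary trees and, for every $k\ge1$, the $(P_k)$-closed groups \cite{BEW15} on locally finite trees. To a locally compact such group we attach a weighted directed graph $D(G)$. When $G$ is $(P)$-closed, its closed walks are the translatable circuits. Theorem~\ref{thm:walks} gives the scale of a translation as the weight of a closed walk. Theorem~\ref{thm:elliptic} gives the scale of any other element as a product of scales in the local actions. Together they yield the following.

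\begin{restate}{Theorem \ref{thm:values}}
Let $G\le\Aut(T)$ be locally compact and almost $(P)$-closed, and suppose that $G$ preserves no vertex or edge. Then
\[
s(G)=\{w(C)\mid C\text{ a closed walk in }D(G)\}\ \cup\bigcup_{v\in V\Gamma}s(G(v)).
\]
\end{restate}

The remaining $(P)$-closed groups are dealt with in Proposition~\ref{prop:bounded}. The treatment of translations rests on Theorem~\ref{thm:general}, which assumes neither independence nor properness.

Next we determine the range of the invariant $s(G)$ on the class studied in \cite{CFT26}. Write $\gen F$ for the multiplicative monoid generated by $F\subseteq\N=\{1,2,\dots\}$.

\begin{restate}{Definition \ref{def:admissible}}
A \textbf{block} of $S\subseteq\N$ is a subset of $S$ of the form $c\gen F$, where $F\subseteq S$ is finite and $c\in F$. The set $S$ is \textbf{admissible} if it contains $1$, is closed under taking powers, and for every finite $E\subseteq S$ has a block $c\gen F$ with $E\subseteq F$.
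\end{restate}

\begin{restate}{Theorem \ref{thm:range}}
A set $S\subseteq\N$ equals $s(G)$ for some $(P)$-closed group $G$ with compact vertex stabilisers if and only if $S$ is admissible. The group can be chosen cocompact if and only if $S$ is, in addition, a finite union of blocks.
\end{restate}

For cocompact $(P_k)$-closed groups on locally finite trees, $s(G)$ is still a finite union of blocks, but it need not be admissible (Example~\ref{ex:parity}). We do not determine the exact range for $k\ge2$. Our last result concerns uniscalarity.

\begin{restate}{Theorem \ref{thm:uniscalar}}
Let $G\le\Aut(T)$ be locally compact and almost $(P)$-closed. If $G$ contains a translation, then $G$ is uniscalar if and only if it has a compact open normal subgroup. Otherwise, $G$ is uniscalar if and only if all its local actions are.
\end{restate}

\section{Preliminaries}

\subsection{Trees}
We use the graph conventions of \cite{RS26,CFT26}: an arc $a$ has an origin $o(a)$, a terminus $t(a)$ and a reverse $\ol a$. Trees need not be locally finite. Subgroups of $\Aut(T)$ and of symmetric groups carry the permutation topology, and $G_A$ is the pointwise stabiliser of $A$. An action is \textbf{cocompact} if it has finitely many orbits on vertices and arcs.

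For an arc $a$ of a tree $T$, the \textbf{half-tree} $T_a$ consists of the vertices that are closer to $t(a)$ than to $o(a)$. We use the following standard facts, see \cite[Section~3]{Tit70}. An automorphism $h$ with $T_{ha}\subsetneq T_a$ is a translation whose axis passes through $a$ and $ha$, in that direction. An automorphism that is not a translation preserves a vertex or an edge, and we call it \textbf{elliptic}. A group is \textbf{bounded} if it has a bounded orbit or, equivalently, preserves a vertex or an edge. An unbounded group without translations fixes an end and is called \textbf{horocyclic}. If $G$ contains a translation, the union $T'$ of all axes is a $G$-invariant subtree, whose arcs we call \textbf{axial}. We include a proof of one more standard fact.

\begin{lemma}\label{lem:mixing}
Let $G\le\Aut(T)$ fix no end. For axial arcs $a,b$ there is $h\in G$ with $T_{hb}\subsetneq T_a$. Every finite geodesic of $T'$ lies on an axis.
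\end{lemma}

\begin{proof}
Let $f,f'\in G$ translate through $a$ and $b$ respectively, in the direction of these arcs. Let $\eta$ be the repelling end of $f$ and $\zeta$ the attracting end of $f'$. Choose $k\in G$ with $k\zeta\ne\eta$. For large $m$ the arc $b':=kf'^mb$ points away from $\eta$. Then $T_{b'}\subsetneq T_{f^{-n}a}$ for large $n$, and we take $h=f^nkf'^m$. If $b$ and $a$ are the first and the last arc of a geodesic, then $T_{hb}\subsetneq T_a\subseteq T_b$, so the axis of $h$ contains that geodesic.
\end{proof}

\subsection{Local Action Diagrams and Independence}
Let $G\le\Aut(T)$ and $k\in\N$. The group $G^{(P_k)}$ consists of the automorphisms that agree with an element of $G$ on each finite subset of each ball of radius $k$. It is closed and equal to its own $(P_k)$-closure. If $G=G^{(P_k)}$ then $G$ is \textbf{$(P_k)$-closed}. We write $(P)$ for $(P_1)$.

For $x\in VT$, let $\rho_x:G_x\to\Sym(o^{-1}(x))$ be the restriction map. Its image $G(x)$ is the \textbf{local action} at $x$. Up to isomorphism it depends only on the image $v$ of $x$ in $\Gamma:=G\backslash T$, and we also write $G(v)$. For the groups studied here it is closed, see Lemma~\ref{lem:product}.

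A \textbf{local action diagram} consists of a connected graph $\Gamma$, disjoint non-empty colour sets $X_a$ $(a\in A\Gamma)$, and closed groups $G(v)\le\Sym(\bigsqcup_{o(a)=v}X_a)$ whose orbits are the sets $X_a$. Every such diagram arises as the quotient graph and local actions of a $(P)$-closed group, which is unique up to conjugacy \cite[Theorem~3.3]{RS26}. A \textbf{translatable circuit} \cite[Definition~3.4]{CFT26} is a closed walk $(a_i)_{i\in\Z/l\Z}$ in $\Gamma$ together with, for each $i$, a non-diagonal orbit of $G(o(a_i))$ on $X_{\ol{a_{i-1}}}\times X_{a_i}$.

For $a\in AT$ put $R_a:=G_{T_{\ol a}}$ and $K_a:=R_aR_{\ol a}$. Both are normal subgroups of $G_a$, and $T_b\subseteq T_a$ implies $R_b\le R_a$. For $g\in G_a$, let $g^{[a]}\in\Aut(T)$ agree with $g$ on $T_a$ and with the identity elsewhere. Then $K_a=\{g\in G_a\mid g^{[a]}\in G\}$, so $K_a$ is closed whenever $G$ is.

\begin{definition}\label{def:almost}
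A closed group $G\le\Aut(T)$ is \textbf{almost $(P)$-closed} if $[G_a:K_a]<\infty$ for all $a\in AT$. In this case each $K_a$ is open.
\end{definition}

\begin{lemma}\label{lem:examples}
If $G$ is $(P)$-closed then $K_a=G_a$ for all $a$. If $G$ is $(P_k)$-closed and $T$ is locally finite, then $G$ is locally compact and almost $(P)$-closed.
\end{lemma}

\begin{proof}
For $g\in G_a$, the map $g^{[a]}$ agrees on each ball of radius $1$ with $g$ or with the identity. This proves the first claim. The same holds for balls of radius $k$ if $g$ fixes the ball of radius $2k$ around $o(a)$, because that ball contains every ball of radius $k$ meeting both half-trees. When $T$ is locally finite, $G_a$ is compact and these $g$ form a subgroup of finite index in it.
\end{proof}

Call an arc $a$ \textbf{light} if $R_a$ is compact and \textbf{heavy} otherwise. These notions are $G$-invariant. If $T_b\subseteq T_a$ and $b$ is heavy, then so is $a$. A finite subtree $H$ is \textbf{saturated} if every arc that leaves $H$ is light. The next lemma is related to the analysis of local compactness in \cite[Section~6]{RS26}.

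\begin{lemma}\label{lem:heavy}
Let $G\le\Aut(T)$ be locally compact and almost $(P)$-closed.
\begin{enumerate}[(i)]
\item A vertex $x$ and the heavy arcs pointing away from it span a finite, saturated, $G_x$-invariant subtree $H(x)$.
\item If $a$ is axial then $G_a$ is compact.
\item If $G$ is unbounded then $a$ and $\ol a$ are never both heavy.
\item If $a$ is light then $G_a$ has finite orbits on $T_a$, and the stabiliser of $\ol a$ in $G(t(a))$ is compact.
\item If $G$ is horocyclic then all local actions are compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite subtree $F$ such that $G_F$ is compact. If $T_a$ misses $F$ then $R_a\le G_F$. So $T_a$ meets $F$ for every heavy arc $a$.

(i) Each heavy arc pointing away from $x$ lies on a geodesic from $x$ to a vertex of $F$, and the arcs preceding it on that geodesic are heavy too.

(ii) If $a$ lies on the axis of $g$, then $T_{g^na}$ misses $F$ for some $n\in\Z$. So $a$ is light, and likewise $\ol a$. Thus $K_a$, and with it $G_a$, is compact.

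(iii) The edges with two heavy arcs lie in $F$, so they form a finite $G$-invariant set.

(iv) The group $K_a$ acts on $T_a$ and on $o^{-1}(t(a))$ through the compact group $R_a$, and it has finite index in $G_a$.

(v) Let $a$ point away from the fixed end $\xi$. Every element of $G$ fixes a ray to $\xi$, so distinct arcs in the orbit $Ga$ have disjoint half-trees. This orbit is infinite, so one of these half-trees misses $F$. Hence $a$ is light. Since $G_{t(a)}$ fixes $\ol a$, part (iv) shows that $G(t(a))$ is compact. Every vertex is the terminus of such an arc.
\end{proof}

By (i), every bounded subgroup of $G$ preserves a saturated subtree. Take $H(x)$ if it fixes $x$, and the subtree spanned by $H(x)\cup H(y)$ if it preserves the edge between $x$ and $y$.

\subsection{Willis Theory}
The \textbf{scale} $s(\alpha)$ of an automorphism $\alpha$ of a t.d.l.c.\ group $G$ is the minimum of $[\alpha(U):\alpha(U)\cap U]$ over compact open subgroups $U$. If $g\in G$ normalises a closed subgroup $H$, then $s_H(g)$ is the scale of $h\mapsto ghg^{-1}$ on $H$. We put $s(g):=s_G(g)$, and call $G$ \textbf{uniscalar} if $s(G)=\{1\}$. Elements of compact open subgroups have scale $1$.

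Put $U_\pm:=\bigcap_{n\ge0}\alpha^{\pm n}(U)$ and $U_{++}:=\bigcup_{n\ge0}\alpha^n(U_+)$. A compact open subgroup $U$ is \textbf{tidy} if $U=U_+U_-$ and $U_{++}$ is closed. We need three facts.
\begin{enumerate}[(S1)]
\item Tidy subgroups exist. If $U$ is tidy, then $s(\alpha)=[U_+:\alpha^{-1}(U_+)]$ and $\bigcap_{|i|\le m}\alpha^i(U)$ is tidy for every $m$ \cite{Wil94,Wil01}.
\item We have $s(g^n)=s(g)^n$ for $n\in\N$, and $\delta(g):=s(g)/s(g^{-1})$ is a homomorphism \cite{Wil94}.
\item For every compact open subgroup $U$ we have $s(\alpha)=\lim_n[\alpha^n(U):\alpha^n(U)\cap U]^{1/n}$ \cite[Theorem~7.7]{Moe02}. Hence the scale of an element is unchanged on passing to an open subgroup containing it, or to a quotient by a compact normal subgroup. It is also multiplicative over finite direct products.
\end{enumerate}

\section{The Scale of Translations}

In this section $g$ denotes a translation of length $l$ along a line $L$ with vertices $(x_i)_{i\in\Z}$, indexed so that $gx_i=x_{i+l}$. We write $a_i:=(x_i,x_{i+1})$ and $L^-:=\{x_i\mid i\le0\}$, and let $P_i$ be the pointwise stabiliser of $\{x_j\mid j\ge i\}$.

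\subsection{Arbitrary Actions}
Let $G$ be any t.d.l.c.\ group acting on $T$ with open vertex stabilisers. The action need not be faithful.

\begin{lemma}\label{lem:ratio}
Let $A\le G_{x_0}$ be compact and let $B$ be an open subgroup of $A$. For all large $n$,
\[
\frac{|Ax_{-n}|}{|Bx_{-n}|}=\frac{[A:B]}{[A_{L^-}:B_{L^-}]}.
\]
\end{lemma}

\begin{proof}
Computing $[A:B_{x_{-n}}]$ in two ways shows that the left side is $[A:B]/[A_{x_{-n}}:B_{x_{-n}}]$. The denominator counts the cosets in the finite set $A/B$ that meet $A_{x_{-n}}$. The groups $A_{x_{-n}}$ decrease to $A_{L^-}$. By compactness, a coset that meets all of them meets $A_{L^-}$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $g\in G$ be a translation and $U\le G_{x_0}$ a compact open subgroup. For all large $n$,
\[
s(g)=s_{G_L}(g)\cdot\frac{|Ux_{-n-l}|}{|Ux_{-n}|}
=s_{G_L}(g)\cdot\prod_{i=n}^{n+l-1}|U_{x_{-i}}\,x_{-i-1}|.
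\]
\end{theorem}

\begin{proof}
The second equality is the orbit-stabiliser theorem. For the first, let $W$ be tidy for $g$. It has finite orbits, so it fixes a point $y$ that is a vertex or the midpoint of an edge. For large $m$, the geodesic from $g^{-m}y$ to $g^my$ contains $x_0$. Hence $V:=\bigcap_{|i|\le m}g^iWg^{-i}$ is a tidy subgroup fixing $x_0$. Consequently $V_+\le P_0$, and $V_-$ fixes $L^-$.

We claim that $V\cap G_L$ is tidy for $g$ acting on $G_L$. As $g$ normalises $G_L$, we have $(V\cap G_L)_\pm=V_\pm\cap G_L$, and $(V\cap G_L)_{++}=V_{++}\cap G_L$ is closed. Write $u\in V\cap G_L$ as $u_+u_-$ with $u_\pm\in V_\pm$. Then $u_+=uu_-^{-1}$ lies in $P_0$ and fixes $L^-$. So $u_+$ and $u_-$ lie in $G_L$, which proves the claim.

Put $A:=V_+$ and $B:=g^{-1}Ag=A\cap g^{-1}Vg$. Then $A_{L^-}=A\cap G_L$ and $B_{L^-}=g^{-1}(A\cap G_L)g$, so (S1) gives
\[
[A:B]=s(g),\qquad[A_{L^-}:B_{L^-}]=s_{G_L}(g).
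\]
For $n\ge0$ we have $Vx_{-n}=V_+V_-x_{-n}=Ax_{-n}$ and $|Ax_{-n}|=|Bx_{-n-l}|$. By Lemma~\ref{lem:ratio},
\[
\frac{|Vx_{-n-l}|}{|Vx_{-n}|}=\frac{|Ax_{-n-l}|}{|Bx_{-n-l}|}=\frac{s(g)}{s_{G_L}(g)}
\]
for large $n$. Finally, apply Lemma~\ref{lem:ratio} to $U\cap V\le U$ and to $U\cap V\le V$. This shows that $|Ux_{-n}|/|Vx_{-n}|$ is eventually constant, so $V$ may be replaced by $U$.
\end{proof}

The factor $s_{G_L}(g)$ cannot be omitted, see Example~\ref{ex:product}. For proper actions, the following consequences are contained in Reid's work \cite[Sections~1.2--1.4]{Rei24}. See also \cite[Lemma~21]{BMW12}.

\begin{corollary}\label{cor:ray}
Let $g\in G$ be a translation.
\begin{enumerate}[(i)]
\item If $s(g)=1$ then $G_{L^-}$ is open.
\item If some finite segment of $L$ has compact pointwise stabiliser, then $s(g)=\prod_{i=1}^l|P_ix_{i-1}|$.
\end{enumerate}
\end{corollary}

\begin{proof}
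(i) By Theorem~\ref{thm:general}, $U_{x_{-i}}=U_{x_{-i-1}}$ for all large $i$. This open subgroup fixes $L^-$.

(ii) After translating and enlarging the segment, $U:=G_{x_0,x_N}$ is compact for some $N>0$. Then $G_L$ is compact, so $s_{G_L}(g)=1$. For large $n$, Theorem~\ref{thm:general} and conjugation by $g^n$ give
\[
s(g)=|U_{x_{-nl}}\,x_{-nl-l}|=|G_{x_0,x_{N+nl}}\,x_{-l}|.
\]
The compact groups $G_{x_0,x_{N+nl}}$ decrease to $P_0$. So this number eventually equals $|P_0x_{-l}|=[P_l:P_0]=\prod_{i=1}^l[P_i:P_{i-1}]$.
\end{proof}

We can now say exactly how far beyond Property $(P)$ the formula of \cite[Proposition~4.3]{CFT26} remains true as it stands.

\begin{proposition}\label{prop:converse}
Let $G\le\Aut(T)$ be closed with compact arc stabilisers. Suppose that $G$ fixes no end and that $T=T'$. Then
\[
s(g)=\prod_{i=1}^l|G_{x_i,x_{i+1}}\,x_{i-1}|
\]
holds for all translations $g\in G$ if and only if $G$ and $G^{(P)}$ have the same orbits on $VT\times VT$.
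\end{proposition}

\begin{proof}
Along an axis we have $P_ix_{i-1}\subseteq G_{x_i,x_n}x_{i-1}\subseteq G_{x_i,x_{i+1}}x_{i-1}$ for $n>i$. These sets are finite, and the first inclusion is an equality for large $n$. By Corollary~\ref{cor:ray}(ii) and Lemma~\ref{lem:mixing}, the formula therefore holds for all translations if and only if
\begin{equation}\label{eq:markov}
G_{y_1,y_n}y_0=G_{y_1,y_2}y_0\quad\text{for all geodesics }(y_0,\dots,y_n),\ n\ge2.
\end{equation}
The group $H:=G^{(P)}$ satisfies \eqref{eq:markov} by Lemma~\ref{lem:examples}. If $G$ and $H$ have the same orbits on pairs, then they have the same orbits on geodesics, so $G$ satisfies \eqref{eq:markov}.

Conversely, assume \eqref{eq:markov}. We show by induction that each $h\in H$ agrees with an element of $G$ on $(y_0,\dots,y_n)$. For $n\le2$ this holds by the definition of $H$. For $n\ge3$ we may assume by induction that $h$ fixes $y_1,\dots,y_n$. Then $hy_0\in H_{y_1,y_2}y_0=G_{y_1,y_2}y_0=G_{y_1,y_n}y_0$, as required.
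\end{proof}

\subsection{The Transition Graph}
Now let $G\le\Aut(T)$ be locally compact and almost $(P)$-closed. In view of Proposition~\ref{prop:converse}, the local actions no longer suffice to compute the scale. The missing information at an arc $a$ is a subgroup of the finite group $G_a/K_a$. Elder--Willis \cite{EW} track subgroups along a path in a similar way for Baumslag--Solitar groups, and Marchionna \cite{Mar} uses weighted transitions to count suborbits of $(P)$-closed groups.

\begin{definition}
A \textbf{state} is a pair $(b,V)$, where $b$ is an axial arc and $K_b\le V\le G_b$. A \textbf{transition} is a triple $(a,b,V)$, where $(b,V)$ is a state and $a\ne\ol b$ is an axial arc with $t(a)=o(b)$. It leads from $(a,V_aK_a)$ to $(b,V)$ and has \textbf{weight} $|Va|$.

The directed graph $D(G)$ has the $G$-orbits of states as nodes and the $G$-orbits of transitions as edges. The weight $w(C)$ of a closed walk $C$ is the product of the weights of its edges. Closed walks have positive length.
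\end{definition}

The weights are finite by Lemma~\ref{lem:heavy}(ii). If $G$ is $(P)$-closed, then $V=G_b$ in every state. The nodes are then arcs of $\Gamma$, and the edges from $a$ to $b$ are the non-diagonal orbits of $G(o(b))$ on $X_{\ol a}\times X_b$. The orbit of $(d,c)$ has weight $|G(o(b))_c\,d|$. The arcs of a translatable circuit lift to axial arcs \cite[Proposition~3.5]{CFT26}. So the closed walks of $D(G)$ are exactly the translatable circuits, with the weights used in \cite{CFT26}.

\begin{lemma}\label{lem:step}
Let $a\ne\ol b$ be arcs with $t(a)=o(b)$. Let $R_{\ol b}\le P\le G_b$ and put $V:=PK_b$. Then $Va=Pa$, $\ V_aK_a=P_aK_a$ and $R_{\ol a}\le P_a$.
\end{lemma}

\begin{proof}
We have $V=PR_b$ and $R_b\le R_a\le K_a$. Hence $Va=Pa$ and $V_a=P_aR_b$, which gives the first two claims. The third follows from $R_{\ol a}\le R_{\ol b}$.
\end{proof}

\begin{theorem}\label{thm:walks}
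Let $G\le\Aut(T)$ be locally compact and almost $(P)$-closed, and let $g\in G$ be a translation. There are states $(a_i,V_i)_{i\in\Z}$ along its axis such that
\begin{equation}\label{eq:states}
V_{i-1}=(V_i)_{a_{i-1}}K_{a_{i-1}}\quad\text{and}\quad V_{i+l}=gV_ig^{-1}\qquad(i\in\Z).
\end{equation}
For every such sequence, $s(g)=\prod_{i=1}^l|V_ia_{i-1}|$. The scales of the translations in $G$ are exactly the weights of the closed walks in $D(G)$.
\end{theorem}

\begin{proof}
We have $R_{\ol{a_i}}\le P_i\le G_{a_i}$ and $(P_i)_{a_{i-1}}=P_{i-1}$. So $V_i:=P_iK_{a_i}$ satisfies \eqref{eq:states} by Lemma~\ref{lem:step}.

Given any sequence satisfying \eqref{eq:states}, put $U:=V_0$. This is a compact open subgroup of $G_{a_0}$. Induction with Lemma~\ref{lem:step} shows that, for all $i\ge0$,
\[
R_{\ol{a_{-i}}}\le U_{x_{-i}},\qquad V_{-i}=U_{x_{-i}}K_{a_{-i}},\qquad|V_{-i}\,a_{-i-1}|=|U_{x_{-i}}\,x_{-i-1}|.
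\]
The numbers $|V_ia_{i-1}|$ are $l$-periodic and $G_L$ is compact. So Theorem~\ref{thm:general} gives the formula for $s(g)$. In particular, $s(g)$ is the weight of a closed walk.

Conversely, let $(e_1,\dots,e_l)$ be a closed walk. Choose a state $(a_l,V_l)$ representing its base node. For $i=l,\dots,1$ in turn, choose a representative of $e_i$ of the form $(a_{i-1},a_i,V_i)$, and let $(a_{i-1},V_{i-1})$ be its initial state. As the walk is closed, some $g\in G$ maps $(a_0,V_0)$ to $(a_l,V_l)$. The arcs $a_0,\dots,a_l$ form a geodesic, so $g$ is a translation of length $l$ through them. The $\gen g$-translates of the chosen states satisfy \eqref{eq:states}. Hence $s(g)$ is the weight of the walk.
\end{proof}

\section{The Scale of Elliptic Elements}

Throughout this section, $G\le\Aut(T)$ is locally compact and almost $(P)$-closed. For a saturated subtree $H$ and $x\in VH$, let $B_x$ be the subgroup of $G_x$ that fixes $T_a$ pointwise for every arc $a$ of $H$ with $o(a)=x$. Thus $B_x$ is supported on the vertices whose closest point in $H$ is $x$.

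\begin{lemma}\label{lem:product}
All local actions of $G$ are closed and locally compact. If $H$ is saturated, then $B:=\prod_{x\in VH}B_x$ is a topological direct product and an open subgroup of finite index in $G_H$. For $x\in VH$, the map $\rho_x|_{B_x}$ has compact kernel and is a quotient map onto an open subgroup of $G(x)$.
\end{lemma}

\begin{proof}
The groups $B_x$ are supported on the fibres of the projection to $H$, and restriction to a fibre is continuous. So the product is a topological direct product. It is contained in $G_H\cap\bigcap_{a\in AH}K_a$. Conversely, let $g$ lie in this intersection. Its restriction to the fibre over $x$ is $g\prod_a(g^{[a]})^{-1}\in B_x$, where $a$ runs over the arcs of $H$ with origin $x$. Thus $B=G_H\cap\bigcap_{a\in AH}K_a$, which is open and of finite index in $G_H$. Note that $\rho_x$ is trivial on $B_y$ for $y\neq x$.

Next we show that $\rho_x:B_x\to\Sym(o^{-1}(x))$ is a proper map. Let $(h_i)$ be a universal net in $B_x$ whose image converges. A vertex $y$ that is moved by $B_x$ lies in $T_b$ for an arc $b$ leaving $H$ at $x$. Eventually $h_ib$ is constant, so $h_i$ stays in one left coset of $G_b$. As $b$ is light, $h_iy$ stays in a finite set by Lemma~\ref{lem:heavy}(iv), and is therefore eventually constant. The same holds for $h_i^{-1}y$. So $(h_i)$ converges in $\Aut(T)$, and its limit lies in the closed subgroup $B_x$. This proves properness. Hence $\rho_x|_{B_x}$ has compact kernel and is a quotient map onto a closed, locally compact subgroup of $\Sym(o^{-1}(x))$.

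Now let $x\in VT$ be arbitrary and take $H=H(x)$. Then $B$ has finite index in $G_x$, so $\rho_x(B)=\rho_x(B_x)$ has finite index in $G(x)$. It follows that $G(x)$ is closed and locally compact, and that $\rho_x:G_x\to G(x)$ is an open map. Therefore $\rho_x(B_x)=\rho_x(B)$ is open in $G(x)$ for every saturated $H$ containing $x$.
\end{proof}

\begin{theorem}\label{thm:elliptic}
Let $g\in G$ be elliptic. Let $X$ be a set of representatives of the finite $\gen g$-orbits on $VT$, and let $n(x)$ be the length of the orbit of $x$. Then
\[
s(g)=\prod_{x\in X}s_{G(x)}\big(\rho_x(g^{n(x)})\big).
\]
If $H$ is a $g$-invariant saturated subtree, then all factors with $x\notin VH$ equal $1$.
\end{theorem}

\begin{proof}
Such a subtree $H$ exists because $\gen g$ is bounded. Let $x\in X\setminus VH$, and let $a$ be the last arc of the geodesic from $H$ to $x$. Then $a$ is light and is fixed by $g^{n(x)}$. By Lemma~\ref{lem:heavy}(iv), $\rho_x(g^{n(x)})$ lies in a compact open subgroup of $G(x)$, so it has scale $1$.

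Choose $m\in\N$ with $g^m\in B$. Then $n(x)$ divides $m$ for all $x\in VH$. By (S2), (S3) and Lemma~\ref{lem:product},
\[
s(g)^m=s_B(g^m)=\prod_{x\in VH}s_{G(x)}\big(\rho_x(g^m)\big)=\prod_{x\in VH}s_{G(x)}\big(\rho_x(g^{n(x)})\big)^{m/n(x)}.
\]
Conjugation by $g$ shows that the $n(x)$ factors belonging to the orbit of $x$ are equal. Taking $m$-th roots completes the proof.
\end{proof}

\begin{theorem}\label{thm:values}
If $G$ is unbounded, then
\[
s(G)=\{w(C)\mid C\text{ a closed walk in }D(G)\}\ \cup\bigcup_{v\in V\Gamma}s(G(v)).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:walks}, it remains to show that the scales of the elliptic elements form the set $\bigcup_vs(G(v))$. Both sets contain $1$.

Suppose that a heavy arc $b$ starts at $x$. Then $\ol b$ is light by Lemma~\ref{lem:heavy}(iii). Every other arc $b'$ starting at $x$ satisfies $T_{b'}\subseteq T_{\ol b}$ and is light too. So $G_x$ fixes $b$, and $G(x)$ is compact by Lemma~\ref{lem:heavy}(iv) applied to $\ol b$.

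Consequently each $H(y)$ is a geodesic from $y$ to some vertex $z$, and all its vertices other than $z$ have compact local action. Any $g\in G_y$ fixes $H(y)$ pointwise, so Theorem~\ref{thm:elliptic} gives $s(g)=s_{G(z)}(\rho_z(g))$. If $G(y)$ is not compact then $z=y$, so every value in $s(G(y))$ is attained. Finally, if $g$ inverts an arc $a$, then $a$ and $\ol a$ are both light by Lemma~\ref{lem:heavy}(iii). Hence $g^2$ lies in the compact open subgroup $G_a$, and $s(g)=1$.
\end{proof}

In a bounded group several vertices can contribute at once.

\begin{proposition}\label{prop:bounded}
Let $G$ be bounded and $(P)$-closed, and let $H$ be a $G$-invariant saturated subtree. Then $s(G)$ consists of the products $\prod_xs_{G(x)}(\tau_x)$ obtained as follows. Choose an automorphism $h$ of $H$ induced by $G$. Let $x$ run over representatives of the $\gen h$-orbits on $VH$, with orbit lengths $n(x)$. For each $x$, choose $\tau_x\in G(x)$ agreeing with $h^{n(x)}$ on $o^{-1}(x)\cap AH$.
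\end{proposition}

\begin{proof}
Every scale value has this form by Theorem~\ref{thm:elliptic}. Conversely, let $g\in G$ induce $h$. By Lemma~\ref{lem:examples}, $\rho_x(B_x)$ is the full pointwise stabiliser of $o^{-1}(x)\cap AH$ in $G(x)$. So for each representative $x$ there is $b_x\in B_x$ with $\rho_x(g^{n(x)}b_x)=\tau_x$. The element $g':=g\prod_xb_x$ induces $h$ and satisfies $\rho_x(g'^{\,n(x)})=\tau_x$. Now apply Theorem~\ref{thm:elliptic} to $g'$.
\end{proof}

\begin{example}
Consider the group $G$ of \cite[Remark~3.1]{CFT26}. Its diagram is one self-reverse loop whose local action is the automorphism group of the $d$-regular tree, $d\ge3$, acting on vertices. The non-trivial suborbits have lengths $d(d-1)^j$ for $j\ge0$. So the scales of the translations form the set $d\gen{d,d-1}$. The scales of the elliptic elements form the disjoint set $\gen{d-1}$. Thus $s(G)=\gen{d,d-1}$.
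\end{example}

\section{Sets of Scale Values}

In this section vertex stabilisers are compact. Elliptic elements then have scale $1$, so $s(G)$ consists of $1$ and the weights of the closed walks in $D(G)$.

\begin{definition}\label{def:admissible}
A \textbf{block} of $S\subseteq\N$ is a subset of $S$ of the form $c\gen F$, where $F\subseteq S$ is finite and $c\in F$. The set $S$ is \textbf{admissible} if it contains $1$, is closed under taking powers, and for every finite $E\subseteq S$ has a block $c\gen F$ with $E\subseteq F$.
\end{definition}

A finite diagram can have infinitely many inequivalent minimal translatable circuits \cite[Section~5]{CFT26}. Nevertheless finitely many circuits determine $s(G)$, by the cycle-removal argument familiar from Parikh's theorem \cite{Par66}.

\begin{proposition}\label{prop:finite}
Let $G$ be almost $(P)$-closed and cocompact with compact vertex stabilisers. Then $D(G)$ is finite, say with $n$ nodes. For a closed walk $C$, let $F_C$ consist of $w(C)$ and the weights of the simple cycles all of whose nodes lie on $C$. Then
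\[
s(G)=\{1\}\cup\bigcup_{C\text{ of length}\,\le n^2}w(C)\gen{F_C}.
\]
In particular, $s(G)$ is a finite union of blocks.
\end{proposition}

\begin{proof}
The tree is locally finite and each $G_a/K_a$ is finite, so $D(G)$ is finite. Splicing simple cycles and further copies of $C$ into $C$ shows that $w(C)\gen{F_C}\subseteq s(G)$.

Conversely, take a closed walk of length greater than $n^2$, and mark one visit to each of its nodes. The marks cut the walk into at most $n$ pieces. One piece has length greater than $n$, so it contains a simple cycle as a proper subwalk. Deleting that cycle leaves a shorter closed walk with the same set of nodes. Repeating this, we reach a closed walk $C$ of length at most $n^2$, and the original weight lies in $w(C)\gen{F_C}$. Finally, $\{1\}=1\gen1$ is a block.
\end{proof}

\begin{lemma}\label{lem:realise}
Let $Y$ be a connected, locally finite graph with at least one edge and no self-reverse loops, and let $w:AY\to\N$ be any function. There is a $(P)$-closed group $G$ on a locally finite tree such that $s(G)$ consists of $1$ and the weights of all closed walks in $Y$, backtracking allowed. If $Y$ is finite then $G$ is cocompact.
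\end{lemma}

\begin{proof}
Let $\Gamma$ be the barycentric subdivision of $Y$. At a vertex of $Y$, let every colour set have two elements, and let the local action be $\Z/2\Z$ acting freely. At the midpoint of an edge $\{e,\ol e\}$, let
\[
\Z/w(e)\Z\times\Z/w(\ol e)\Z\quad\text{act on}\quad\Z/w(e)\Z\sqcup\Z/w(\ol e)\Z,
\]
each factor translating its own copy and fixing the other. The first set colours the arc running back along the first half of $e$. The second set colours the arc running forward along the second half of $e$. Let $G$ be the $(P)$-closed group with this diagram. Its tree is locally finite.

At a vertex of $Y$, a translatable circuit can continue along any arc, including the reverse of the arc it arrived on, and the weight is always $1$. Crossing a midpoint in the direction of $e$ is always possible and has weight $w(e)$. Turning back at a midpoint, where possible, has weight $1$. Deleting these turns from a translatable circuit leaves a closed walk in $Y$ of the same weight, or nothing at all. Every closed walk in $Y$ arises in this way.
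\end{proof}

\begin{theorem}\label{thm:range}
A set $S\subseteq\N$ equals $s(G)$ for some $(P)$-closed group $G$ with compact vertex stabilisers if and only if $S$ is admissible. The group can be chosen cocompact if and only if $S$ is, in addition, a finite union of blocks. In both cases the tree can be chosen locally finite.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $S=s(G)$. It contains $1$ and is closed under powers by (S2). If $G$ has no translation then $S=\{1\}$, which is admissible. So assume that $G$ contains a translation.

Suppose first that $G$ fixes an end $\xi$. The signed translation length towards $\xi$ is a homomorphism $\beta:G\to\Z$. Its kernel consists of elliptic elements, so $\delta$ factors through $\beta$. If $\beta(g)>0$ and $x$ is on the axis of $g$, then $g^{-1}G_xg\le G_x$. Hence $s(g^{-1})=1$ and $s(g)=\delta(g)$. Therefore $S=\gen{\delta(g_0)}$, where $\beta(g_0)$ is positive and minimal. This set is admissible, as is every submonoid of $\N$.

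Suppose now that $G$ fixes no end. The nodes of $D(G)$ are the orbits of axial arcs. Given axial arcs $a,b$, take $h$ as in Lemma~\ref{lem:mixing}. The geodesic from $a$ to $hb$ lies in $T'$ and yields a walk from $Ga$ to $Gb$. So $D(G)$ is strongly connected. Given a finite set $E\subseteq S$, choose a closed walk of weight $q$ for each $q\in E\setminus\{1\}$, and a closed walk $C$ that meets all of them. Put $c:=w(C)$. Splicing shows that $c\gen{E\cup\{c\}}\subseteq S$, so $S$ is admissible.

The additional condition in the cocompact case is Proposition~\ref{prop:finite}.

\emph{Sufficiency.} Let $S=\{q_1,q_2,\dots\}$ be admissible, with repetitions allowed. Choose blocks $c_i\gen{F_i}$ inductively so that $F_1\subseteq F_2\subseteq\cdots$ and $q_1,\dots,q_{i+1}\in F_i$. Let $Y$ be a ray $y_1,y_2,\dots$ with a loop attached at each vertex. Give both arcs of the loop at $y_i$ the weight $q_i$. Give both arcs between $y_i$ and $y_{i+1}$ the weight $c_i$.

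The weights of the closed walks that stay at $y_i$ are the powers of $q_i$. Any other closed walk has a vertex $y_{i+1}$ of largest index, and it uses the edge between $y_i$ and $y_{i+1}$. Its weight therefore lies in $c_i\gen{F_i}\subseteq S$. So the closed walks have exactly the weights in $S$, and Lemma~\ref{lem:realise} applies.

Suppose in addition that $S=\bigcup_{j=1}^rc_j\gen{F_j}$ is a finite union of blocks. Choose a block $c_0\gen{F_0}$ with $F_0\supseteq F_1\cup\dots\cup F_r$. For $1\le j\le r$, build a graph $Y_j$ from an oriented cycle of length $|F_j|$ with vertex set $F_j$. Give one forward arc and all backward arcs the weight $c_j$, and give the other forward arcs the weight $1$. At each vertex $q\in F_j$, attach an extra loop both of whose arcs have weight $q$.

A closed walk in $Y_j$ that avoids the cycle has a power of some $q\in F_j$ as its weight. Any other closed walk uses a backward arc or all forward arcs, so its weight lies in $c_j\gen{F_j}$. Every element of $c_j\gen{F_j}$ is attained by going forward around the cycle once and inserting loops.

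For $1\le j<r$, join $Y_j$ to $Y_{j+1}$ by an edge both of whose arcs have weight $c_0$. A closed walk that uses such an edge has its weight in $c_0\gen{F_0}\subseteq S$. So the closed walks of the resulting finite graph have exactly the weights in $S$, and Lemma~\ref{lem:realise} applies again.
\end{proof}

Admissibility is particular to Property $(P)$. The following example uses a sign condition of the kind studied by Radu \cite{Rad17}.

\begin{example}\label{ex:parity}
Label the edges of the $5$-regular tree so that each of $1,\dots,5$ occurs once at every vertex. Call the labels $1,2,3$ red and $4,5$ blue. Let $\mathrm U(S_3\times S_2)$ be the Burger--Mozes group of automorphisms that preserve red and blue. For $h$ in this group, let $\varepsilon(h,x)\in\Z/2\Z$ record whether $h$ swaps the blue labels at $x$. Then $\varepsilon(hh',x)=\varepsilon(h,h'x)+\varepsilon(h',x)$.

Let $G$ be the subgroup of those $h$ with $\varepsilon(h,x)=\varepsilon(h,y)$ whenever $x$ and $y$ are joined by a red path of length $2$. This condition can be checked on balls of radius $2$, so $G$ is $(P_2)$-closed. It contains the vertex-transitive group $\mathrm U(S_3\times1)$. We claim that
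\[
s(G)=\gen2\cup6\gen{4,6}.
\]

Elements of $G$ can be built one red component at a time, working outwards from an initial component. On each component we choose an isomorphism onto a red component, and one value of $\varepsilon$ for each half of its bipartition. For a later component, the only constraints are the image of the vertex through which it is entered and the value of $\varepsilon$ there.

This determines the factors in Corollary~\ref{cor:ray}(ii). If $a_{i-1}$ is red, then $|P_ix_{i-1}|$ is $2$ when $a_i$ is red and $3$ when $a_i$ is blue. If $a_{i-1}$ is blue, let $a_{i+r}$ be the next blue arc on the axis, where $r\ge0$. Every $h\in P_i$ has $\varepsilon(h,x_{i+r})=0$, and this forces $\varepsilon(h,x_i)=0$ precisely when $r$ is even. So $|P_ix_{i-1}|$ is $1$ for even $r$ and $2$ for odd $r$.

Hence a translation along a red axis has scale $2^l$. On any other axis, a maximal red segment of length $r\ge1$ contributes $3\cdot2^{r-1}$ if $r$ is even and $3\cdot2^r$ if $r$ is odd. All remaining factors are $1$. These contributions range over $6\gen4$. Translations of every length along red axes occur in $\mathrm U(S_3\times1)$, and so do all periodic patterns of red segments separated by edges labelled $4$. This proves the claim.

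A block $c\gen F$ with $2,6\in F$ would contain both $6c$ and $12c$. But in every element of $s(G)$ that is divisible by $3$, the exponents of $2$ and $3$ have the same parity. So $s(G)$ is not admissible.
\end{example}

\section{Uniscalar Groups}

The proof of part (i) below uses the well-known fact that pointwise stabilisers of half-trees are contracted by suitable translations, compare \cite{CRW17}.

\begin{theorem}\label{thm:uniscalar}
Let $G\le\Aut(T)$ be locally compact and almost $(P)$-closed.
\begin{enumerate}[(i)]
\item If $G$ contains a translation, the following are equivalent: $G$ is uniscalar; every closed walk in $D(G)$ has weight $1$; $G$ has a compact open normal subgroup.
\item If $G$ is horocyclic, then $G$ and all its local actions are uniscalar.
\item If $G$ is bounded, then $G$ is uniscalar if and only if every local action is. Likewise, $G$ has a compact open normal subgroup if and only if every local action has one.
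\end{enumerate}
\end{theorem}

\begin{proof}
(i) A group with a compact open normal subgroup is uniscalar. By Theorem~\ref{thm:walks}, it remains to construct such a subgroup when every translation has scale $1$.

Suppose that $G$ fixes an end, and let $g$ translate towards it. Then $G_{x_i}=G_{a_i}=P_i$ is compact for all $i$. By Corollary~\ref{cor:ray}(ii), these groups all coincide. An element that fixes some vertex fixes $x_i$ for large $i$. So $G_{x_0}$ is the set of all elements that fix a vertex, and is therefore normal.

Suppose that $G$ fixes no end, and let $a$ be axial. We claim that $R_{\ol a}$ fixes $T'$ pointwise. Otherwise some $u\in R_{\ol a}$ moves a vertex $y\in T'\cap T_{\ol a}$. By Lemma~\ref{lem:mixing}, some translation $g$ moves along the geodesic from $y$ to $t(a)$, in this direction. Index its axis so that $x_0=y$. The element $u_n:=g^{-n}ug^n$ fixes $g^{-n}T_a$ pointwise. These half-trees increase to $T$, so $u_n\to1$. However, $u_n$ moves $x_{-nl}$, so $G_{L^-}$ is not open. This contradicts Corollary~\ref{cor:ray}(i) and proves the claim. Applying it to both $a$ and $\ol a$ gives $K_a\le G_{T'}\le G_a$. Thus the normal subgroup $G_{T'}$ is compact and open.

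(ii) This follows from Lemma~\ref{lem:heavy}(v) and Theorem~\ref{thm:elliptic}.

(iii) Both properties pass in either direction between a group and an open subgroup of finite index, and between a group and its quotient by a compact normal subgroup. Both hold for a finite direct product exactly when they hold for each factor. Let $H$ be a $G$-invariant saturated subtree. By Lemma~\ref{lem:product}, $\prod_{x\in VH}B_x$ is open and of finite index in $G$. Hence each $B_x$ is, modulo a compact normal subgroup, an open subgroup of finite index in $G(x)$. For $x\notin VH$, the group $G_x$ fixes the arc from $x$ towards $H$, so $G(x)$ is compact by Lemma~\ref{lem:heavy}(iv). The assertion follows.
\end{proof}

In particular, a $(P_k)$-closed group on a locally finite tree is uniscalar if and only if it is horocyclic or has a compact open normal subgroup. For $k=1$, part (i) holds on arbitrary trees. Our last example shows that for $k=2$ it does not.

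\begin{example}\label{ex:product}
Let $H$ be a t.d.l.c.\ group. View it as a closed subgroup of $\Sym(\Omega)$, where $\Omega$ is the disjoint union of the coset spaces of its compact open subgroups. Let $T$ be the line $\Z$ with leaves $\Omega\times\{i\}$ attached at each vertex $i$, and let $G:=H\times\Z$ act on $T$ in the natural way.

An element of $G^{(P_2)}$ shifts the line and acts on each copy of $\Omega$ by an element of $H$. Adjacent copies lie in a common ball of radius $2$, so these elements of $H$ agree. Hence $G$ is $(P_2)$-closed.

The translation $g=(h,1)$ has scale $s(g)=s_H(h)=s_{G_L}(g)$, so the first factor in Theorem~\ref{thm:general} is needed. Now let $H$ be uniscalar without a compact open normal subgroup, as in \cite{BhM03}. Then $G$ has the same two properties and contains a translation.
\end{example}

\end{document}
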